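\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{\mathfrak R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Bernstein's inequality with the exact variance for U-statistics of arbitrary order and design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a weighted sum of $[0,1]$-valued functions of independent random variables. Suppose that each function has at most $m$ arguments and that each variable is used by functions of total weight at most $b$. We prove that $F-\E F\le\sqrt{2t\,\var(F)}+Cbt\sqrt{\log(em)}$ with probability at least $1-e^{-t}$, where $C$ is an absolute constant. This covers read-$k$ families and all weighted and incomplete U-statistics with bounded kernels, degenerate or not. For complete U-statistics the logarithm is absent. A matching lower bound for the Laplace transform determines the range of Gaussian deviations up to a factor $\log(em)$.

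We deduce a deviation inequality for U-processes of any order that has the sharp variance term and requires no entropy condition. As an illustration, we show that Tukey's median of the block means from a few partitions of the sample attains the Gaussian deviation constant.
\end{abstract}

\section{Introduction}

By Bernstein's inequality, a sum of independent bounded random variables has the tails of a Gaussian variable with the same variance, until the size of a single summand starts to matter. Many statistics are sums of bounded terms that are dependent because they are computed from overlapping parts of a sample. Examples include U-statistics \citep{H48}, their incomplete versions \citep{Blom}, predictions of subsampled ensembles, and subgraph counts. This paper extends Bernstein's inequality to all such sums.

Let $X_1,\ldots,X_N$ be independent random variables with values in arbitrary measurable spaces. For $J\subseteq[N]=\{1,\ldots,N\}$, write $X_J=(X_i,\ i\in J)$. A \emph{local sum of order $m$} is a random variable
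\begin{equation}\label{eq:F}
F=\sum_{J\subseteq[N]:\ 1\le|J|\le m}w_J\,h_J(X_J),
\end{equation}
where the weights $w_J$ are nonnegative, not all zero, and the measurable kernels $h_J$ take values in $[0,1]$. We call $w=(w_J)$ the \emph{design} and set
\[
w(I)=\sum_{J\supseteq I}w_J,\qquad b=\max_{i\le N}w(\{i\}),\qquad V=\var(F).
\]
The complete U-statistic of order $m$ has $w_J=\binom Nm^{-1}$ for $|J|=m$, so that $b=m/N$. If $F$ is the sum of a \emph{read-$k$ family}, meaning that no $X_i$ is an argument of more than $k$ summands, then $b\le k$. Independent summands correspond to $m=1$.

The question we study is: \emph{up to which confidence level does $F$ behave like a Gaussian variable with variance $V$?} The case $m=1$ suggests that this should be so for probabilities $e^{-t}$ with $t\ll V/b^2$. We assume nothing beyond \eqref{eq:F}. In particular,
\begin{enumerate}
\item[(a)] the order and the design are arbitrary, and
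\item[(b)] the kernels may be different, asymmetric and degenerate.
\end{enumerate}

Earlier inequalities give up either the variance or the dependence on $m$. The averaging argument of \citet{H63}, its extensions based on colorings \citep{Janson,Ke}, and the generalized H\"older inequality \citep{Finner,GLSS} see only the laws of the individual summands. The last of these gives the variance factor $b\sum_Jw_J\var(h_J)$, which may exceed $V$ by an arbitrarily large factor. \citet{Ke} points out this limitation of the coloring method and leaves degenerate statistics with arbitrary designs for future work. The inequalities of \citet{Arcones}, \citet{GLZ} and \citet{Adamczak} capture the variance, but their constants grow rapidly with $m$. \citet{Maurer19} proved a Bernstein inequality in terms of the Efron--Stein bound and an interaction functional, and treated incomplete U-statistics in \citep{Maurer22}. For complete U-statistics, his linear term is of order $m^2t/N=mbt$. \citet{M23a} reached the range $t=o(N/m)$ for complete non-degenerate U-statistics under additional assumptions. Most recently, \citet{MY} asked for the largest range in which a U-process of growing order is sub-Gaussian. They obtained the sharp variance term for the complete design and Euclidean classes of exponent $\nu$, provided that $\max(\nu,t)\le cN/m^2$. Their paper is the starting point of the present one.

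\subsection{Preview of the main results}

Theorem \ref{thm:main} states that every local sum satisfies
\begin{equation}\label{eq:preview}
\Pb\left(F-\E F\ge\sqrt{2tV}+C\kappa bt\right)\le e^{-t},\qquad t\ge1,
\end{equation}
where $\kappa\le\sqrt{\log(em)}$ depends only on the design, and $\kappa=1$ for complete U-statistics with $m\le N/2$. It also gives a two-sided estimate of the Laplace transform, from which it follows that the Gaussian exponent is exact for $1\ll t\ll V/(\kappa b)^2$. Thus the prediction made above is correct up to a factor $\log(em)$. We do not know whether this factor is needed.

The main new ingredient, Lemma \ref{lem:key}, does not involve the order at all:
\begin{equation}\label{eq:keypreview}
\sum_{i=1}^N\var\Big(\E\big[(F-\E F)^2\,|\,X_i\big]\Big)\le144\,b^2\,V.
\end{equation}
The right-hand side contains $V$ itself, however much cancellation there is among the summands. Inequality \eqref{eq:keypreview} says that the standard deviation of $F$ is a Lipschitz function of the underlying product measure. Its proof uses the principle that the gradient of a nonnegative function with bounded second derivative is controlled by the square root of the function \citep{Glaeser}. A related self-bounding property of the Efron--Stein bound appears in \citep{Maurer19}. To pass from \eqref{eq:keypreview} to \eqref{eq:preview}, we construct a Bellman function for the Wright--Fisher operator on the set of product measures. This is an analytic form of the localization method of \citet{Eldan}; see also \citep{ES,CE}.

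Theorem \ref{thm:process} extends \eqref{eq:preview} to U-processes indexed by arbitrary bounded classes, for the complete design and for all designs made of disjoint blocks. Theorem \ref{thm:depth} applies it to the half-space median.

Section \ref{sec:main} contains the inequalities and Section \ref{sec:depth} the application. Background material and all proofs are in the appendices.

\subsection{Notation}

The letters $c,C$ denote positive absolute constants whose values may vary, and $a_N\ll b_N$ means that $a_N/b_N\to0$. We write $\|\cdot\|_q$ for the $L_q$ norm and $\|\cdot\|$ for the Euclidean norm. Every square-integrable function $g$ of $X_1,\ldots,X_N$ has the orthogonal Hoeffding decomposition $g=\sum_{I\subseteq[N]}g_I$, characterized by $\E[g\,|\,X_J]=\sum_{I\subseteq J}g_I$ for all $J$. In particular, $g_{\{i\}}=\E[g\,|\,X_i]-\E g$. For a kernel $h$ of $m$ i.i.d.\ arguments, $\E h$, $\var(h)$ and $h_{\{i\}}$ refer to $h(X_1,\ldots,X_m)$.

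\section{Deviation inequalities for local sums and U-processes}\label{sec:main}

Given a design $w$, let $W=\sum_Jw_J$ and define
\begin{equation}\label{eq:kappa}
\tau=\frac W{b^2}\max_{I\ne\emptyset}\,(|I|-1)\,w(I),\qquad m_*=\min\{m,\max(1,\tau)\},\qquad\kappa=\sqrt{\log(em_*)}.
\end{equation}
Always $1\le\kappa\le\sqrt{\log(em)}$. For the complete design, $W=1$ and $w(I)\le(m/N)^{|I|}$. If $m\le N/2$, this gives $\tau\le\max_{j\ge2}(j-1)2^{2-j}=1$, and hence $\kappa=1$.

\begin{theorem}\label{thm:main}
There exist absolute constants $c,C>0$ such that every local sum \eqref{eq:F} has the following properties.

\noindent\textbf{(a)} For all real $\lambda$ with $|\lambda|\le c/(\kappa b)$,
\[
\left|\log\E e^{\lambda(F-\E F)}-\frac{\lambda^2V}2\right|\le C\kappa b\,|\lambda|^3\,(V+b^2).
\]
\textbf{(b)} For all $t\ge1$, each of the variables $F-\E F$ and $\E F-F$ is smaller than $\sqrt{2tV}+C\kappa bt$ with probability at least $1-e^{-t}$.
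\end{theorem}

In asymptotic statements, all objects may depend on $N$ unless they are declared fixed.

\begin{corollary}\label{cor:scalar}
If $V\gg(\kappa b)^2$, then $(F-\E F)/\sqrt V$ converges in distribution to the standard normal law. If $1\ll t\ll V/(\kappa b)^2$, then
\[
\log\Pb\left(F-\E F\ge\sqrt{2tV}\right)=-(1+o(1))\,t.
\]
\end{corollary}

\begin{remark}
The corollary shows that neither the constant $2$ nor the variance in part (b) can be reduced. The range of $t$ is optimal up to the factor $\kappa^2$: for a sum of fair Bernoulli variables, $b=1$ and the event above is empty when $t>2V$.
\end{remark}

From now on, the $X_i$ are i.i.d.\ with law $P$, the design is a probability distribution on the $m$-element subsets of $[N]$, and $U_w(h)=\sum_Jw_Jh(X_J)$ for a symmetric kernel $h$. Such a design is \emph{$n$-resolvable} if it is a mixture of uniform distributions on families of $n$ pairwise disjoint sets. In this case $b\le1/n$. The complete design is $\lfloor N/m\rfloor$-resolvable.

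\begin{remark}\label{rem:orth}
Let $n$ be prime and let $2\le m\le n$ and $k\le n$. Identify $[nm]$ with $\{0,\ldots,m-1\}\times\mathbb Z_n$, and give equal weights to the $kn$ blocks $\{(a,y+ja):0\le a<m\}$, where $y\in\mathbb Z_n$ and $0\le j<k$. This design consists of $k$ partitions, and any two indices lie together in at most one block. If the kernel is degenerate, that is, $h_{\{1\}}=0$, then $V\le\var(h)/(kn)$ by \eqref{eq:varU} below. Theorem \ref{thm:main} then bounds the deviations by $\sqrt{2t\,\var(h)/(kn)}+C\kappa t/n$. The methods that use only the laws of the summands give a first term that is $\sqrt k$ times larger.
\end{remark}

Let $\cH$ be a countable class of symmetric kernels with values in $[0,1]$. Let $Y_1,\ldots,Y_n$ be i.i.d.\ with law $P^m$, let $\eps_1,\ldots,\eps_n$ be independent random signs, and set
\[
Z=\sup_{h\in\cH}|U_w(h)-\E h|,\qquad v=\sup_{h\in\cH}\var(U_w(h)),\qquad
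\Rad=\E\sup_{h\in\cH}\Big|\frac1n\sum_{l=1}^n\eps_lh(Y_l)\Big|.
\]

\begin{theorem}\label{thm:process}
Assume that the design is $n$-resolvable. Then for all $t\ge s\ge1$, with probability at least $1-3e^{-t}$,
\[
Z\le\sqrt{2(t+s)v}+C\left(\Rad\sqrt{\frac ts}+\frac{\kappa t}n\right).
\]
\end{theorem}

\begin{corollary}\label{cor:process}
If the design is $n$-resolvable and $\max(1,\Rad^2/v)\ll t\ll n^2v/\kappa^2$, then
$\log\Pb(Z\ge\sqrt{2tv})=-(1+o(1))\,t$.
\end{corollary}

\begin{remark}
Consider the complete design with $m\le N/2$, and let $\sigma^2=\sup_h\var(h_{\{1\}})$. By \eqref{eq:varU}, $0\le v-m^2\sigma^2/N\le(m/N)^2$. If $m\sigma^2$ is bounded away from zero, then $v$ is of order $m/N$, and the range in Corollary \ref{cor:process} is $\max(1,n\Rad^2)\ll t\ll N/m$. Its upper end cannot be improved, because $Z\le1$. This answers the question of \citet{MY} about the sub-Gaussian range, for every order and without entropy conditions. When their Theorem 2 applies, its complexity term is more precise than ours: it is $1+\eps$ times the expected supremum of the H\'ajek projection.
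\end{remark}

\begin{remark}
Unlike Theorem \ref{thm:main}, Theorem \ref{thm:process} fails for general designs with $n=\lfloor1/b\rfloor$. Let $w$ be uniform on the lines of a projective plane of order $q$, so that $m=q+1$ and $n=q$. Let $P$ be uniform on a finite set $\mathcal X$. For $x\in\mathcal X^N$, let $h_x$ be the indicator of the set of permutations of the vectors $x_J$, where $J$ runs over the lines. Then $\sup_xU_w(h_x)=1$. Let $|\mathcal X|\to\infty$. Then $\sup_x\E h_x\to0$ and $v\to0$. Any two lines meet, while $Y_1,\ldots,Y_n$ have no entries in common with probability tending to one. Hence $\limsup\Rad\le1/q$, although $Z\to1$.
\end{remark}

\section{Statistical applications: the half-space median of block means}\label{sec:depth}

Let $P$ be a fixed distribution on $\mathbb R^d$ with mean $\mu$ and nonsingular covariance matrix $\Sigma$, and let $\bar X_J$ be the average of the observations indexed by $J$. Define the depth
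\[
D_w(z)=\inf_{\|u\|=1}\sum_Jw_J\,I\{\dotp{\bar X_J-z}u\ge0\},
\]
and let $\widehat\mu$ be any point of maximal depth. A single partition of the sample gives Tukey's median of means. The complete design gives the multivariate Hodges--Lehmann estimator of \citet{MY}. For elliptical distributions, they bounded the error of the latter by $2+o(1)$ times the Gaussian benchmark. They conjectured that the factor $2$ can be replaced by $1$ when $d$ grows slowly enough. See \citep{M23a,M23b} for the case $d=1$ and \citep{GHP} for the problem of sharp constants in higher dimensions.

We assume that $N=nm$, that $w$ is a mixture of uniform distributions on partitions of $[N]$ into blocks of size $m$, and that
\begin{equation}\label{eq:pairs}
\max_{i\ne j}w(\{i,j\})=o(1/n).
\end{equation}
This holds for the complete design if $n\to\infty$. It also holds for the design of Remark \ref{rem:orth} if $k\to\infty$, however slowly. Put $S_m=\sqrt m\,\Sigma^{-1/2}(\bar X_{[m]}-\mu)$ and $r=\sqrt{t/n}$. The bias is controlled by the condition
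\begin{equation}\label{eq:bias}
\sup_{\|u\|=1,\ |x|\le2r}\left|\Pb(\dotp{S_m}u\ge x)-\frac12+\frac x{\sqrt{2\pi}}\right|=o(r).
\end{equation}

\begin{theorem}\label{thm:depth}
Assume that $m\to\infty$, that $1\ll t\ll n/\kappa^2$, and that \eqref{eq:pairs} and \eqref{eq:bias} hold. Then, with probability at least $1-e^{-t}$,
\[
\big\|\Sigma^{-1/2}(\widehat\mu-\mu)\big\|\le(1+o(1))\sqrt{\frac{2t}N}.
\]
\end{theorem}

We make three comments.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:bias} holds whenever $r\to0$ for the elliptical laws of \citet{MY}, since the densities of $\dotp{S_m}u$ are symmetric and converge uniformly to the normal density. So their conjecture holds for fixed $d$ and $1\ll t\ll N/m$. Growing dimension is not covered.
\item[(ii)] No symmetry is needed if $\E\|X_1\|^3<\infty$ and $t\gg N/m^2$, because \eqref{eq:bias} then follows from the Berry--Esseen theorem.
\item[(iii)] With the design of Remark \ref{rem:orth}, the estimator uses $kN/m$ block means instead of $\binom Nm$.
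\end{enumerate}

\section{Conclusion and discussion}

We showed that the variance $V$ and the largest weight $b$ carried by one variable govern the Gaussian deviations of every local sum, with a loss of at most $\sqrt{\log(em)}$ in the linear term. We were unable to remove this loss for general designs, and we have no example in which it occurs. It enters only through Lemma \ref{lem:potential}, which adds up the contributions of about $\log m$ dyadic scales of the Hoeffding decomposition. Whether $\kappa$ can always be replaced by $1$ is the main question left open.

\appendix

\section{Technical background}

\subsection{Variance and concentration bounds}

The first lemma is a standard consequence of Hoeffding's decomposition; see \citep{H48,MB}.

\begin{lemma}\label{lem:var}
Assume that $b\le1$. Let $g_J$ be square-integrable functions of $X_J$, and let $g$ be square-integrable with $\E g=0$. Then
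\[
\var\Big(\sum_Jw_Jg_J\Big)\le\sum_Jw_J\var(g_J),\qquad\sum_Kw_K\big\|\E[g\,|\,X_K]\big\|_2^2\le\|g\|_2^2.
\]
\end{lemma}
\begin{proof}
For $I\ne\emptyset$ we have $w(I)\le1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big\|\Big(\sum_Jw_Jg_J\Big)_I\Big\|_2^2\le w(I)\sum_{J\supseteq I}w_J\|(g_J)_I\|_2^2.
\end{equation}
Summing over $I\neq\emptyset$ proves the first claim. In the second claim, the left-hand side equals the sum over $I\neq\emptyset$ of $w(I)$ times the squared norm of the $I$-th Hoeffding component of $g$.
\end{proof}

Suppose that the $X_i$ are i.i.d., that $h$ is symmetric, and that $w$ is a probability distribution on $m$-element sets with $w(\{i\})=m/N$ for all $i$. Computing the components with $|I|=1$ and applying \eqref{eq:cs} to the others, we get
\begin{equation}\label{eq:varU}
0\le\var(U_w(h))-\frac{m^2}N\var(h_{\{1\}})\le\max_{i\ne j}w(\{i,j\})\,\var(h).
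\end{equation}

We use two published results. The first is the moment form of Talagrand's inequality, obtained by integrating the tail bound of \citet{Bousquet}. The second is Sudakov minoration for Bernoulli processes \citep[Section 5.3]{Talagrand}.

\begin{lemma}\label{lem:tal}
Let $Y_1,\ldots,Y_n$ be i.i.d., and let $\mathcal G$ be a countable class of functions with $|g|\le1$ and $\E g^2(Y_1)\le\delta^2$. Then $Z_0=\sup_{g\in\mathcal G}|n^{-1}\sum_l(g(Y_l)-\E g(Y_l))|$ satisfies
$\|Z_0\|_q\le C(\E Z_0+\delta\sqrt{q/n}+q/n)$ for all $q\ge1$.
\end{lemma}

\begin{lemma}\label{lem:sud}
If $y^1,\ldots,y^M\in[-1,1]^n$ have pairwise Euclidean distances at least $a$, then
$\E\max_{j\le M}\sum_l\eps_ly^j_l\ge c\min(a\sqrt{\log M},\,a^2)$.
\end{lemma}

\subsection{The Wright--Fisher operator}\label{sec:WF}

Let $\mathcal X_1,\ldots,\mathcal X_N$ be finite sets. Let $\cP$ be the set of product measures $p=p_1\otimes\cdots\otimes p_N$ on their product, viewed as a product of simplices. Its vertices are the point masses. For a smooth function $f$ on $\cP$ and $x\in\mathcal X_i$, let $\partial_{i,x}f$ and $\partial_{i,x}^2f$ be the first two derivatives at $s=0$ of $f$ along the line $p_i+s(\delta_x-p_i)$, with the other factors fixed. Set
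\[
\cL f=\frac12\sum_{i,x}p_i(x)\,\partial^2_{i,x}f,\qquad\nabla f=(\partial_{i,x}f)_{i,x},\qquad|\nabla f|^2=\sum_{i,x}p_i(x)(\partial_{i,x}f)^2.
\]
The chain rule reads
\begin{equation}\label{eq:chain}
\cL\phi(f)=\phi'(f)\,\cL f+\tfrac12\phi''(f)\,|\nabla f|^2.
\end{equation}
For any $g$, the map $p\mapsto\E_pg$ is affine in each $p_i$. Therefore $\cL\,\E_pg=0$ and $\partial_{i,x}\E_pg=g_{\{i\}}(x)$, where the projection is taken under $p$.

\begin{lemma}\label{lem:max}
If $f$ is smooth, $\cL f\le0$ on $\cP$, and $f\ge0$ at the vertices, then $f\ge0$ on $\cP$.
\end{lemma}
\begin{proof}
Let $\pi(p)=-\sum_{i,x}p_i(x)^2$. Then $\cL\pi=-\sum_{i,x}p_i(x)\|\delta_x-p_i\|^2$ is negative except at the vertices. If $p_i(x)>0$, the line $p_i+s(\delta_x-p_i)$ stays in the simplex for small $s$ of both signs. Hence $\cL(f+\eps\pi)\ge0$ at every point where $f+\eps\pi$ attains its minimum over $\cP$. For $\eps>0$ such a point must be a vertex. Now let $\eps\to0$.
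\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:main}}

By homogeneity we may assume that $b=1$. We may also assume that each $X_i$ takes finitely many values. Indeed, the kernels are measurable with respect to a product of countably generated $\sigma$-algebras. Their conditional expectations with respect to products of increasing finite subalgebras are $[0,1]$-valued kernels for the same design, and they converge almost surely. Part (a) passes to the limit.

We regard $F$ as a fixed function and let the product measure vary. Put
\[
M(p)=\E_pF,\qquad V(p)=\E_pF^2-M(p)^2.
\]
By Section \ref{sec:WF},
\begin{equation}\label{eq:MV}
\cL M=0,\qquad\cL V=-|\nabla M|^2,\qquad\partial_{i,x}V=\big((F-M)^2\big)_{\{i\}}(x).
\end{equation}
The argument rests on the next two lemmas, which are proved in Sections \ref{sec:key} and \ref{sec:potential}.

\begin{lemma}\label{lem:key}
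Every local sum with $b\le1$ satisfies $\sum_{i=1}^N\big\|\big((F-\E F)^2\big)_{\{i\}}\big\|_2^2\le144\,\var(F)$.
\end{lemma}

This holds under every product measure, so $|\nabla V|\le12\sqrt V$ on $\cP$.

\begin{lemma}\label{lem:potential}
There is a smooth function $\Psi$ on $\cP$ that vanishes at the vertices and such that, with $\Delta=-\cL\Psi$,
\[
0\le\Psi\le2\kappa^2(V+1),\qquad\Delta\ge V,\qquad|\nabla\Psi|\le200\,\kappa^2\sqrt\Delta.
\]
\end{lemma}

Let $\lambda\ne0$ and $\eta=\kappa|\lambda|$, and assume that $\eta\le c:=1/(200\cdot169)$. Set $\gamma=169\lambda^4/\eta$ and
\[
B_\pm=\lambda M+\frac{\lambda^2}2(1\pm\eta)V\pm\gamma\Psi.
\]
Write $\nabla B_\pm=\lambda\nabla M+G_\pm$. Since $\gamma\kappa^2=169\lambda^2\eta$, the two lemmas give
\[
|G_\pm|\le\lambda^2|\nabla V|+\gamma|\nabla\Psi|\le(12+200\cdot169\,\eta)\,\lambda^2\sqrt\Delta\le13\lambda^2\sqrt\Delta.
\]
Any two vectors satisfy $\big||a+g|^2-|a|^2\big|\le\eta|a|^2+2|g|^2/\eta$, because $\eta\le1$. Consequently,
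\[
\left|\frac12|\nabla B_\pm|^2-\frac{\lambda^2}2|\nabla M|^2\right|\le\frac{\eta\lambda^2}2|\nabla M|^2+\gamma\Delta.
\]
On the other hand, \eqref{eq:MV} gives
\[
\cL B_\pm=-\frac{\lambda^2}2|\nabla M|^2\mp\left(\frac{\eta\lambda^2}2|\nabla M|^2+\gamma\Delta\right).
\]
It follows from \eqref{eq:chain} that $\cL e^{B_+}\le0\le\cL e^{B_-}$. The function $p\mapsto\E_pe^{\lambda F}$ is annihilated by $\cL$ and coincides with $e^{B_\pm}$ at the vertices. Two applications of Lemma \ref{lem:max} show that $B_-\le\log\E_pe^{\lambda F}\le B_+$ on $\cP$. Finally,
\[
\frac{\eta\lambda^2}2V+\gamma\Psi\le339\,\kappa|\lambda|^3(V+1),
\]
which proves (a).

By (a) and Markov's inequality, for $0<\lambda\le c/\kappa$, with probability at least $1-e^{-t}$,
\[
F-\E F<\frac t\lambda+\frac{\lambda V}2+C\kappa\lambda^2(V+1).
\]
Take $\lambda=\min(\sqrt{2t/V},\,c/\kappa)$. Then $t/\lambda\le\sqrt{tV/2}+\kappa t/c$, $\lambda V/2\le\sqrt{tV/2}$ and $\lambda^2(V+1)\le2t+1$. This proves (b) for the upper tail. Negative $\lambda$ gives the lower tail. \qed

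\subsection{Proof of Theorem \ref{thm:process}}

We first construct a net. Let $\delta^2\ge40s/n$, and suppose that $\cH$ contains $M=\lfloor e^s\rfloor+1$ kernels with pairwise $L_2(P^m)$ distances greater than $\delta$. For any two of them, the multiplicative Chernoff bound gives
\[
\Pb\Big(\sum_l(h-h')^2(Y_l)<n\delta^2/2\Big)\le e^{-n\delta^2/8}\le e^{-5s}.
\]
Since $M\le e^{2s}$, with probability at least $1/2$ the $M$ vectors $(h(Y_l))_{l\le n}$ have pairwise distances at least $a=\delta\sqrt{n/2}$. As $a^2\ge\log M\ge s$, Lemma \ref{lem:sud} gives $n\Rad\ge c\,\delta\sqrt{ns}$. Hence no such family exists for
\[
\delta=C\big(\Rad\sqrt{n/s}+\sqrt{s/n}\big)
\]
with $C$ large enough. A maximal $\delta$-separated set $\mathcal N\subseteq\cH$ therefore has at most $e^s$ elements. For $h\in\cH$, choose $\widetilde h\in\mathcal N$ within distance $\delta$ of $h$.

Apply Theorem \ref{thm:main}(b), with $t+s$ in place of $t$, to each element of $\mathcal N$. Since $b\le1/n$, with probability at least $1-2e^{-t}$,
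\[
\max_{h\in\mathcal N}|U_w(h)-\E h|\le\sqrt{2(t+s)v}+C\kappa t/n.
\]
Next, let $\mathcal G=\{h-\widetilde h:h\in\cH\}$ and $Z'=\sup_{g\in\mathcal G}|U_w(g)-\E g|$. By resolvability, $Z'$ is at most a convex combination of variables distributed as $Z_0$ in Lemma \ref{lem:tal}. Symmetrization gives $\E Z_0\le4\Rad$. Thus
\[
\|Z'\|_t\le\|Z_0\|_t\le C\big(\Rad+\delta\sqrt{t/n}+t/n\big)\le C\big(\Rad\sqrt{t/s}+t/n\big).
\]
By Markov's inequality, $Z'\le e\|Z'\|_t$ with probability at least $1-e^{-t}$. Adding the two bounds completes the proof. \qed

\subsection{Proof of Corollaries \ref{cor:scalar} and \ref{cor:process}}

Assume that $1\le t\ll V/(\kappa b)^2$. For fixed $\theta\in\mathbb R$, Theorem \ref{thm:main}(a) with $\lambda=\theta\sqrt{t/V}$ gives
\[
t^{-1}\log\E\exp\big(\theta\sqrt{t/V}\,(F-\E F)\big)\to\theta^2/2.
\]
For $t=1$ this is convergence of moment generating functions, which gives asymptotic normality. For $t\to\infty$, the tail estimate follows from the G\"artner--Ellis theorem.

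For Corollary \ref{cor:process}, fix $0<\eps<1/3$ and apply Theorem \ref{thm:process} with $((1-2\eps)t,\eps t)$ in place of $(t,s)$. The resulting threshold is $\sqrt{2(1-\eps)tv}+o(\sqrt{tv})$. So $\Pb(Z\ge\sqrt{2tv})\le3e^{-(1-2\eps)t}$ for large $N$. For the lower bound, apply Corollary \ref{cor:scalar} to a kernel with $\var(U_w(h))\ge(1-\eps)v$. Then let $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{thm:depth}}

By affine equivariance we may assume that $\mu=0$ and $\Sigma=I_d$. Note that $r\to0$. Consider the kernels $h_{u,x}=I\{\dotp{S_m}u\ge x\}$ with $\|u\|=1$. For a kernel $g$, let $\Pi g=\sum_{i\le m}g_{\{i\}}$. The operator $\Pi$ is an orthogonal projection.

We claim that for arbitrary sequences $u=u_m$ and $x=x_m\to0$,
\begin{equation}\label{eq:hajek}
\big\|\Pi h_{u,x}-\dotp{S_m}u/\sqrt{2\pi}\big\|_2\to0.
\end{equation}
Let $\chi$ be the distribution function of the normal law with mean $0$ and variance $\delta^2$, and let $g=\chi(\dotp{S_m}u)$. By the central limit theorem, $\limsup_m\|h_{u,x}-g\|_2$ tends to $0$ as $\delta\to0$. Fix $\delta$ and write $\dotp{S_m}u=S'+\dotp{X_1}u/\sqrt m$, where $S'$ is independent of $X_1$. Since $|\chi(y+a)-\chi(y)-a\chi'(y)|\le C_\delta\min(|a|,a^2)$, dominated convergence gives
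\[
\big\|\sqrt m\,g_{\{1\}}-\E\chi'(S')\,\dotp{X_1}u\big\|_2\le C_\delta\big\|\min(\|X_1\|,\|X_1\|^2/\sqrt m)\big\|_2\to0.
\]
The left-hand side equals $\|\Pi g-\E\chi'(S')\dotp{S_m}u\|_2$, and $\E\chi'(S')\to(2\pi(1+\delta^2))^{-1/2}$. Letting $\delta\to0$ proves \eqref{eq:hajek}.

Let $\psi=(h_{e_1,0},\ldots,h_{e_d,0})$, where $e_1,\ldots,e_d$ is the standard basis, and let $\theta=U_w(\psi)-\E\psi$. Consider the classes
\[
\mathcal G_1=\{h_{u,x}-\dotp u\psi:\|u\|=1,\ |x|<3r\},\qquad\mathcal G_2=\{\dotp u\psi:\|u\|=1\}.
\]
Both are uniformly bounded, and each is contained in the pointwise sequential closure of a countable subclass. Both have Rademacher complexity $O(n^{-1/2})$, because half-spaces form a VC class \citep[Sections 2.6 and 2.14]{vdVW}. By \eqref{eq:varU}, \eqref{eq:pairs} and \eqref{eq:hajek}, their variance parameters are $o(1/n)$ and $(1+o(1))/(2\pi n)$, respectively. Apply Theorem \ref{thm:process} to both classes, after rescaling, with $(t+2,\sqrt t)$ in place of $(t,s)$. With probability at least $1-6e^{-t-2}\ge1-e^{-t}$,
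\[
\sup_{\|u\|=1,\ |x|\le2r}\big|U_w(h_{u,x})-\E h_{u,x}-\dotp u\theta\big|=o(r),\qquad\|\theta\|\le(1+o(1))\frac r{\sqrt\pi}.
\]
On this event, $y_0=\sqrt{2\pi}\,\theta$ satisfies $\|y_0\|\le(\sqrt2+o(1))r$. By \eqref{eq:bias}, uniformly over $\|y\|\le2r$,
\[
D_w(y/\sqrt m)=\inf_{\|u\|=1}U_w(h_{u,\dotp uy})=\frac12-\frac{\|y-y_0\|}{\sqrt{2\pi}}+o(r).
\]
Fix $0<\eps\le1/2$. For large $N$, the function $y\mapsto D_w(y/\sqrt m)$ is strictly smaller on the sphere $\|y-y_0\|=\eps r$ than at $y_0$. Its upper level sets are convex, so all its maximizers lie inside this sphere. Hence $\|\widehat\mu\|\le(\sqrt2+o(1))r/\sqrt m$, which is the claim. \qed

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}

Subtract from each kernel its mean, so that $\E h_J=0$, $|h_J|\le1$ and $\E F=0$. Let $u_i=u_i(X_i)$ be bounded and centered, and put
\[
\xi_I=\sum_{i\in I}u_i,\qquad s_I=\E\xi_I^2,\qquad\xi=\xi_{[N]},\qquad s=s_{[N]}.
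\]
Since $w(\{i\})\le1$ for every $i$,
\begin{equation}\label{eq:count}
\sum_Jw_Js_J\le s,\qquad\sum_Kw_Ks_{J\cap K}\le s_J,\qquad\sum_{J,K}w_Jw_Ks_{J\cap K}\le s.
\end{equation}
It suffices to show that $\E[\xi F^2]\le12\sqrt{sV}$, since the choice $u_i=(F^2)_{\{i\}}$ then gives the lemma.

\medskip\noindent\textbf{Step 1: reduction to the overlaps.}
By independence, $\E[\xi h_Jh_K]=\E[\xi_{J\cup K}h_Jh_K]$. Also, $\xi_{J\cup K}=\xi_J+\xi_K-\xi_{J\cap K}$. Therefore
\[
\E[\xi F^2]=2\,\E\Big[F\sum_Jw_Jh_J\xi_J\Big]-T(u),\qquad T(u):=\sum_{J,K}w_Jw_K\,\E[h_Jh_K\xi_{J\cap K}].
\]
By Lemma \ref{lem:var} and \eqref{eq:count}, the first term is at most $2\sqrt{sV}$. Changing the order of summation, we have
\[
T(u)=\sum_i\E[u_iq_i],\qquad q_i:=\Big(\Big(\sum_{J\ni i}w_Jh_J\Big)^2\Big)_{\{i\}}.
\]
The squared sum lies in $[0,1]$, so $|q_i|\le1$. With $Q=\sum_i\E q_i^2$ we have $|T(u)|\le\sqrt{sQ}$. It remains to prove that $Q\le96V$. This will follow from the inequality
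\begin{equation}\label{eq:T}
T(u)\le2V+12s\qquad\text{whenever }|u_i|\le1/2\text{ for all }i.
\end{equation}
Indeed, for $u_i=q_i/24$ it reads $Q/24\le2V+Q/48$.

\medskip\noindent\textbf{Step 2: sets with large $s_J$.}
Let $\mathcal A=\{J:s_J\le1\}$. By \eqref{eq:count},
\[
\sum_{J\notin\mathcal A}w_J\le\sum_{J\notin\mathcal A}w_J\sqrt{s_J}\le s.
\]
The product $h_K\xi_{J\cap K}$ is a function of $X_K$. Hence, for every $J$,
\[
\sum_Kw_K\big|\E[h_Jh_K\xi_{J\cap K}]\big|\le\sum_Kw_K\big\|\E[h_J\,|\,X_K]\big\|_2\sqrt{s_{J\cap K}}\le\sqrt{s_J},
\]
where we used the Cauchy--Schwarz inequality, Lemma \ref{lem:var} and \eqref{eq:count}. Let $T_{\mathcal A}$ be the part of the double sum $T(u)$ in which $J,K\in\mathcal A$, and let $F_{\mathcal A}=\sum_{J\in\mathcal A}w_Jh_J$. The last two displays and Lemma \ref{lem:var} give
\begin{equation}\label{eq:A}
T(u)\le T_{\mathcal A}+2s,\qquad\E F_{\mathcal A}^2\le2V+2\,\E(F-F_{\mathcal A})^2\le2V+2s.
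\end{equation}

\medskip\noindent\textbf{Step 3: positivity.}
Let $L_I=\prod_{i\in I}(1+u_i)$. This variable is positive and has mean one. We have $L_{[N]}/(L_JL_K)=L_{(J\cup K)^c}/L_{J\cap K}$, and $L_{(J\cup K)^c}$ is independent of $X_{J\cup K}$. Therefore
\begin{equation}\label{eq:pos}
0\le\E\bigg[L_{[N]}\Big(\sum_{J\in\mathcal A}\frac{w_Jh_J}{L_J}\Big)^2\bigg]=\sum_{J,K\in\mathcal A}w_Jw_K\,\E\bigg[\frac{h_Jh_K}{L_{J\cap K}}\bigg].
\end{equation}
Write $1/L_I=1-\xi_I+\rho_I$, so that
\[
\rho_I=\frac{(L_I-1)^2}{L_I}-(L_I-1-\xi_I).
\]
Suppose that $s_I\le1$. Since $\E(1+u_i)^{-1}=1+\E[u_i^2/(1+u_i)]\le1+2\E u_i^2$,
\[
\E\frac{(L_I-1)^2}{L_I}=\E L_I^{-1}-1\le e^{2s_I}-1\le7s_I.
\]
By orthogonality,
\[
\E(L_I-1-\xi_I)^2=\prod_{i\in I}(1+\E u_i^2)-1-s_I\le e^{s_I}-1-s_I\le s_I^2.
\]
Thus $\E|\rho_I|\le8s_I$. Inserting this expansion in \eqref{eq:pos} and using \eqref{eq:count}, we obtain $0\le\E F_{\mathcal A}^2-T_{\mathcal A}+8s$. Together with \eqref{eq:A}, this proves \eqref{eq:T}. \qed

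\subsection{Proof of Lemma \ref{lem:potential}}\label{sec:potential}

For $0\le\eps\le1$, let the pairs $(X_i,X_i')$ be independent with laws
\[
\nu_i=(1-\eps)\,\mathrm{diag}(p_i)+\eps\,p_i\otimes p_i,\qquad\text{where }\ \mathrm{diag}(p_i)=\sum_xp_i(x)\delta_{(x,x)}.
\]
Put $H=F(X)-F(X')$ and $V_\eps(p)=\frac12\E H^2$. This is a polynomial in $(p,\eps)$, and
\begin{equation}\label{eq:Veps}
V_\eps=\sum_I\big(1-(1-\eps)^{|I|}\big)\|F_I\|_2^2,
\end{equation}
with the Hoeffding decomposition taken under $p$. In particular, $V_\eps$ equals $0$ at $\eps=0$ and equals $V$ at $\eps=1$.

\medskip\noindent\textbf{Step 1: derivatives of $V_\eps$.}
The function $V_\eps$ is linear in each $\nu_i$, and
\[
\frac12\sum_xp_i(x)\,\partial_{i,x}^2\nu_i=\eps\sum_xp_i(x)(\delta_x-p_i)^{\otimes2}=\eps\big(\mathrm{diag}(p_i)-p_i\otimes p_i\big)=-\eps\,\frac{\partial\nu_i}{\partial\eps}.
\]
Summing over $i$, we get
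\begin{equation}\label{eq:LVeps}
\cL V_\eps=-\eps\,\frac{\partial V_\eps}{\partial\eps}.
\end{equation}
Let $g_i$ be the Hoeffding projection of $H^2/2$ onto the pair $(X_i,X_i')$. Then $\partial_{i,x}V_\eps$ is the integral of $g_i$ with respect to
\[
\partial_{i,x}\nu_i=(1-\eps)\big(\delta_{(x,x)}-\mathrm{diag}(p_i)\big)+\eps\,(\delta_x-p_i)\otimes p_i+\eps\,p_i\otimes(\delta_x-p_i).
\]
As a function of $x$, this integral has $L_2(p_i)$ norm at most
\[
(1-\eps)\|g_i\|_{L_2(\mathrm{diag}(p_i))}+2\eps\|g_i\|_{L_2(p_i\otimes p_i)}\le2\|g_i\|_{L_2(\nu_i)}.
\]
Up to an additive constant, $H/2$ is a local sum of the independent pairs, with the same design and with kernels $(1+h_J(X_J)-h_J(X_J'))/2$. Moreover, $\E H=0$. Lemma \ref{lem:key} gives $\sum_i\|g_i\|_2^2\le4\cdot144\,\var(H/2)=288V_\eps$. Hence
\begin{equation}\label{eq:gradVeps}
|\nabla V_\eps|\le34\sqrt{V_\eps}.
\end{equation}

\medskip\noindent\textbf{Step 2: summation over scales.}
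Let $\mathcal E=\sum_I|I|\,\|F_I\|_2^2$. Clearly $\mathcal E\le mV$. Since $b=1$, inequality \eqref{eq:cs} also gives
\[
\mathcal E-V\le\max_{I\ne\emptyset}(|I|-1)w(I)\sum_Jw_J\var(h_J)\le\tau.
\]
Thus $\mathcal E\le m_*(V+1)$ on $\cP$, and \eqref{eq:Veps} implies that
\[
V_\eps\le\min(V,\eps\mathcal E)\le(V+1)\min(1,\eps m_*).
\]
Define the polynomial $R=\int_0^1V_\eps\,d\eps/\eps$, and recall that $\kappa^2=1+\log m_*$. By \eqref{eq:LVeps}, \eqref{eq:gradVeps} and the last display,
\[
\cL R=-V,\qquad0\le R\le\kappa^2(V+1),\qquad|\nabla R|\le34(2+\log m_*)\sqrt{V+1}\le68\,\kappa^2\sqrt{V+1}.
\]
Also, $R$ vanishes at the vertices.

\medskip\noindent\textbf{Step 3: small values of $V$.}
Let $\Psi=R+\kappa^2(1-e^{-R/\kappa^2})$. Then $0\le\Psi\le2R$ and $|\nabla\Psi|\le2|\nabla R|$. By \eqref{eq:chain},
\[
\Delta=-\cL\Psi\ge V+\frac{e^{-R/\kappa^2}}{2\kappa^2}\,|\nabla R|^2.
\]
If $V\ge1$, then $|\nabla\Psi|\le136\sqrt2\,\kappa^2\sqrt V\le200\,\kappa^2\sqrt\Delta$. If $V<1$, then $R\le2\kappa^2$, and so $|\nabla\Psi|^2\le8e^2\kappa^2\Delta$. The required bound holds in both cases. \qed

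\end{document}
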